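\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[nohead]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{\textsc{How Much Can One Learn About the Distribution of a Post-Model-Selection Estimator?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distribution of a post-model-selection estimator cannot be estimated uniformly consistently. We determine how well it can be bounded. In a normal linear model with $P$ regressors, consider an upper confidence bound of level $1-\alpha$ for the $u$-quantile of the error of an arbitrary estimator. We show that in the worst case the bound must reach as far as the quantile with upper tail probability
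\[
\exp\{-(z_u+z_{1-\alpha}+o(1))\sqrt{P/2}\},
\]
and that it never needs to reach further. The limit is attained, for all estimators and designs at once, by a parametric bootstrap whose noise variance is reduced by a factor of order $P^{-1/2}$. Short of this threshold we find the exact limit of the minimax probability of success. For tail probabilities $\exp\{-o(\sqrt P)\}$ it is no larger than what a single draw from the distribution provides. We also determine how additional observations move the threshold, and we show that the same obstruction occurs for AIC in a nearly orthogonal design.
\end{abstract}

\section{Introduction and Overview}

Leeb and P\"otscher (2006, 2008) proved that no method, resampling included, estimates the distribution of a post-model-selection estimator uniformly consistently. Their theorems hold the number of regressors fixed and exhibit some positive error that every method incurs. This leaves open how much can nevertheless be learned. For inference one does not need an accurate estimate of a quantile. A reliable upper bound will do, provided it is not far too large. The present paper finds the exact limits of such bounds when there are many regressors.

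Reliable bounds are usually obtained by maximizing the quantile over the parameter space or over a preliminary confidence set; see Berger and Boos (1994), Andrews and Guggenberger (2009), McCloskey (2017) and Leeb and P\"otscher (2017). We know of no earlier result that says how conservative such a bound has to be as the dimension grows. A different approach avoids the distribution altogether and covers a target that depends on the selected model (Berk et al., 2013). Closest in form to our negative results are those of Bahadur and Savage (1956) and Kim and Barber (2023). These rely on an unrestricted data distribution and, in the second case, on an algorithm available only as a black box. Here the model is Gaussian, the variance may be known, and the estimator is completely specified.

To describe the results, let $T$ be any estimator of a linear function of the regression coefficients, and let $Q_\theta$ be the quantile function of its error. Fix $0<\alpha<u<1$. Call a bound $\hat q$ \emph{honest} if
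\begin{equation}\label{honest}
\Pp_\theta(\hat q\ge Q_\theta(u))\ge1-\alpha\quad\text{for every }\theta .
\end{equation}
Say that the bound \emph{succeeds} if it stays below the more extreme quantile $Q_\theta(1-\beta)$, up to a slack that may grow arbitrarily slowly. Let $\Gamma_P$ be the probability of success that can be guaranteed for every design with $P$ regressors, every estimator and every $\theta$. We prove that, for $\beta=\exp(-b\sqrt P)$ and $b>0$,
\begin{equation}\label{intro}
\lim_{P\to\infty}\Gamma_P=\min\left\{1,\ \frac{\alpha}{\Phi(z_u-\sqrt2\,b)}\right\}.
\end{equation}

As $b\downarrow0$ the right-hand side tends to $\alpha/u$. That value is achieved by someone who sees one draw from the distribution, reports it with probability $\alpha/u$, and otherwise reports $+\infty$. Thus, in the worst case, the entire sample does no better than one draw in separating a tail probability of $1-u$ from one of $\exp\{-o(\sqrt P)\}$. On the other hand, the limit equals one as soon as $b\ge(z_u+z_{1-\alpha})/\sqrt2$. Beyond this point a single resampling scheme works for every estimator, however irregular.

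The proofs use ideas from information theory. Smoothing an indicator over a time of order $P^{-1/2}$, in order to remove its very small values, is the method of Liu, van Handel and Verd\'u (2018). It gives the order $\sqrt P$ in converse coding theorems, though not the exact constant. We obtain the constant by treating the radial direction separately in an isoperimetric argument. The lower bounds use random spherical codes (Shannon, 1959) at the scale of the channel dispersion (Polyanskiy, Poor and Verd\'u, 2010), together with the truncated second moment argument for approximating output distributions (Han and Verd\'u, 1993; Hayashi, 2006).

Section 2 introduces the framework, the resampling bound and the main theorem. Section 3 treats AIC. Section 4 covers selection probabilities, a finite-sample version and unknown variance. Section 5 discusses scope, and Section 6 concludes. Proofs are in the appendices. Throughout, $\Phi$ is the standard normal distribution function, $z_u=\Phi^{-1}(u)$, $e_j$ is the $j$-th standard basis vector, and $Z$ is a standard normal vector of the appropriate dimension.

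\section{Results for Arbitrary Model Selection Procedures}

Let
\[
Y\sim N(X\theta,\sigma^2I_n),\qquad\theta\in\R^P,
\]
where $X$ is a fixed $n\times P$ matrix of rank $P$. Until Remark \ref{r:sigma}, $\sigma$ is known. The parameter of interest is $a'\theta$, with $a\ne0$. Its least-squares estimator $a'\hat\theta$ has standard error $s=\sigma(a'(X'X)^{-1}a)^{1/2}$.

\subsection{The Distribution and Its Quantiles}

Let $T=T(Y)$ be any real-valued measurable estimator of $a'\theta$. The leading case is least squares in a model selected from $Y$. Put
\[
G_\theta(t)=\Pp_\theta(T-a'\theta\le t),\qquad Q_\theta(u)=\inf\{t:G_\theta(t)\ge u\}.
\]

For learning about $G_\theta$ we allow an independent supplementary sample $Y^\circ\sim N(X^\circ\theta,\sigma^2I)$ with $X^{\circ\prime}X^\circ=\eta X'X$. This corresponds to $\eta n$ further observations of the same kind. The setting of Leeb and P\"otscher (2008) is $\eta=0$. The least-squares estimator $\hat\theta_+$ from the pooled data has covariance matrix $v\sigma^2(X'X)^{-1}$, where $v=1/(1+\eta)$.

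A \emph{problem} is a choice of $n$, $X$, $X^\circ$, $a$, $\sigma$ and $T$, for given $P$ and $\eta$. A \emph{bound} is a possibly randomized function $\hat q$ of $(Y,Y^\circ)$ with values in $[-\infty,\infty]$. It may be tailored to the problem in any way. For fixed $u,\alpha\in(0,1)$, define
\begin{equation}\label{Gamma}
\Gamma_P=\inf_{\text{problems}}\ \sup_{\hat q\text{ honest}}\ \inf_{\theta\in\R^P}\
\Pp_\theta\bigl(\hat q\le Q_\theta(1-\beta)+\kappa s\bigr).
\end{equation}
The slack $\kappa s$ allows for the unknown centering $a'\theta$. The quantities $\beta$, $\eta$ and $\kappa$ depend on $P$, and we assume that
\begin{equation}\label{regime}
\beta\to0,\qquad\kappa\to\infty,\qquad\sqrt P\,\eta\to\tau\in[0,\infty)\qquad(P\to\infty).
\end{equation}
The rate at which $\kappa$ grows will not matter. The results are expressed through
\begin{equation}\label{p}
p(b,\tau)=\Phi\bigl(z_u-\sqrt{2b(b+\tau)}\bigr).
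\end{equation}

\subsection{Confidence Bounds for the Finite-Sample Distribution}

\subsubsection{A Resampling Bound}

Choose $b>0$ and set
\[
\varepsilon=(2b+\tau)/\sqrt P,\qquad\lambda=\exp(-b\sqrt P).
\]
Let $\Pi$ be the orthogonal projection onto the column space of $X$. Generate
\[
Y^*=X\hat\theta_++\sigma\bigl(\sqrt\varepsilon\,\Pi+I_n-\Pi\bigr)Z ,
\]
and write $\Pp^*$ for probability given the data. Define
\begin{equation}\label{boot}
\hat x=\sup\{x:\Pp^*(T(Y^*)\ge x)\ge\lambda\},\qquad
\hat q_b=\hat x-a'\hat\theta_++\kappa s/2 .
\end{equation}
The whole procedure, selection included, is thus repeated with much less noise than the ordinary bootstrap would use, and a far more extreme quantile is reported. Varying the scale of the bootstrap is familiar from Shimodaira (2002), where it serves a different purpose.

\begin{proposition}\label{p:boot}
Assume (\ref{regime}) and let $b>0$. With suprema taken over all problems and all $\theta$,
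\begin{equation}\label{cover}
\limsup_{P\to\infty}\ \sup\Pp_\theta(\hat q_b<Q_\theta(u))\le p(b,\tau).
\end{equation}
If $\liminf P^{-1/2}\log(1/\beta)>b$, then also
\begin{equation}\label{tight}
\sup\Pp_\theta\bigl(\hat q_b>Q_\theta(1-\beta)+\kappa s\bigr)\to0 .
\end{equation}
\end{proposition}

In particular, $\hat q_b$ is honest for all large $P$ if $p(b,\tau)<\alpha$.

\subsubsection{Performance Limits and Optimality}

The bound (\ref{boot}) uses $T$ only by evaluating it. The main theorem shows that full knowledge of $T$ does not improve the threshold that it attains. The hard instances have $\sigma=1$, parameter of interest $\theta_1$, any $n\ge P$, and regressors
\begin{equation}\label{design}
x_1=e_1,\qquad x_2=e_1+e_2,\qquad x_j=e_j\quad(3\le j\le P).
\end{equation}

\begin{theorem}\label{t:main}
Assume (\ref{regime}) and $P^{-1/2}\log(1/\beta)\to b\in[0,\infty)$. Write $p=p(b,\tau)$.
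\begin{itemize}
\item[(a)] If $p\le\alpha$, then $\Gamma_P\to1$.
\item[(b)] If $p>\alpha$, then
\[
\alpha/p\le\liminf\Gamma_P\le\limsup\Gamma_P\le1-(p-\alpha)<1 .
\]
\item[(c)] If $p>\alpha$ and $b\tau=0$, then $\Gamma_P\to\alpha/p$.
\end{itemize}
The upper bounds on $\Gamma_P$ hold already for the design (\ref{design}) and least squares after a selection between two models, the full model and the model without $x_2$.
\end{theorem}

For $\alpha<u$ it follows that $\Gamma_P\to1$ if and only if $b\ge b_*$, where
\begin{equation}\label{bstar}
b_*=\tfrac12\left(\sqrt{2(z_u+z_{1-\alpha})^2+\tau^2}-\tau\right).
\end{equation}

\textbf{Example 1:} \textit{(The value of additional data)} With $\tau=0$ the theorem gives (\ref{intro}). For $u=0.95$ and $\alpha=0.05$ the threshold is $b_*\approx2.33$. Adding $o(n/\sqrt P)$ observations changes neither the threshold nor the limit of $\Gamma_P$. Adding $\tau n/\sqrt P$ observations lowers the threshold according to (\ref{bstar}).

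\medskip
\textbf{Example 2:} \textit{(Light tails)} Suppose that at a given $\theta$ the error has an upper tail no heavier than that of $N(0,s^2)$. Then $Q_\theta(1-\beta)\le s\sqrt{2\log(1/\beta)}$. Take $b>b_*$ and $\kappa=o(P^{1/4})$. With probability tending to one, $\hat q_b$ is at most $(\sqrt{2b}+o(1))P^{1/4}s$. The behavior of $T$ at other parameter values plays no role.

\medskip
\textbf{Example 3:} \textit{(Maximizing over a confidence set)} In the design (\ref{design}), with $\eta=0$, omit $x_2$ if $Y_3>\sqrt P/2$. At $\theta=0$ the resulting estimator equals $\hat\theta_1$ except with probability at most $e^{-P/8}$. So $\hat q_b$, tuned as in Example 2, is at most a multiple of $P^{1/4}$ with probability tending to one. The usual confidence ball for $X\theta$ has radius about $\sqrt P$. With probability tending to one it contains a point with $\theta_2=\theta_3=0.6\sqrt P$. Maximizing $Q_\theta(u)$ over this ball therefore gives a bound exceeding $\sqrt P/2$.

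\section{Extensions to Information Criteria Including AIC}

The selection procedure in Theorem \ref{t:main} is constructed for the purpose. The obstruction also arises for standard criteria. As in Section 3 of Leeb and P\"otscher (2008), let AIC choose from a list of submodels supplied by the user. Unlike theirs, our lists consist of models of equal size. AIC, BIC and Mallows' $C_p$ then all select the model with the smallest residual sum of squares.

\begin{theorem}\label{t:aic}
Let $0<\alpha<u<1$ and $\delta>0$. Consider the design (\ref{design}) with $n>P$, $\sigma=1$ and $\eta=0$. There is a $c>0$ such that, for every large $P$, some list of submodels of equal size, all containing $x_1$, has the following property. Let $T$ be the least-squares estimator of $\theta_1$ in the model chosen by AIC. Then for every honest bound $\hat q$ there is a $\theta$ with
\[
\Pp_\theta(T\ne\hat\theta_1)\le e^{-c\sqrt P}
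\qquad\text{and}\qquad
\Pp_\theta(\hat q\ge cP^{1/4}s)\ge1-\frac\alpha u-\delta .
\]
\end{theorem}

At this $\theta$ the error distribution is within $e^{-c\sqrt P}$ of $N(0,s^2)$ in total variation, so model selection does no harm. The data cannot establish this fact, and an honest bound is inflated by a factor of order $P^{1/4}$. Conversely, suppose $\Pp_\theta(T\ne\hat\theta_1)\le e^{-C\sqrt P}$ with $C>b_*$. Then Proposition \ref{p:boot}, with $b\in(b_*,C)$, gives an honest bound whose inflation is of no larger order.

\section{Remarks and Extensions}

\begin{remark}\normalfont
The proofs apply directly to the probability of an event $A$, such as the selection of a given model. Consider level $\alpha$ tests of $\Pp_\theta(A)\ge1-u$ against $\Pp_\theta(A)\le\beta$. Their maximin power, in the worst case over $A$, obeys Theorem \ref{t:main}, and no slack is needed. The test corresponding to (\ref{boot}) rejects when $\Pp^*(Y^*\in A)<\lambda$.
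\end{remark}

\begin{remark}\normalfont\label{r:finite}
For $\eta>0$ there is a finite-sample version that does not involve $P$. Let $\alpha\le1/2$ and $z=z_{(1-u)/2}$. In the definition of $\hat x$, take $\varepsilon=1-v$ and $\lambda=\Phi(z-(z_{1-\alpha}-z)/\sqrt\eta)$. Then, for every problem, every $\theta$ and every $\beta\in(0,1)$,
\[
\Pp_\theta(\hat x<a'\theta+Q_\theta(u))\le\alpha,\qquad
\Pp_\theta(\hat x>a'\theta+Q_\theta(1-\beta))\le\beta/\lambda .
\]
\end{remark}

\begin{remark}\normalfont\label{r:sigma}
Suppose that $\sigma$ is unknown, and require honesty and success uniformly in $(\theta,\sigma)$. The negative results hold a fortiori. Proposition \ref{p:boot}, and hence all of Theorem \ref{t:main}, remains true for problems with $n-P\ge\nu_P$, where $\nu_P/P\to\infty$. The resampling scheme then also perturbs the variance estimator; see Appendix D.
\end{remark}

\section{On the Scope of the Results}

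The mechanism differs from that of Leeb and P\"otscher (2008), who compare two contiguous sequences of distributions. Under contiguity, an event cannot have probability $1-u$ along one sequence and vanishing probability along the other. We compare two mixtures that agree only in part. Under the second mixture the parameter lies in an exponentially long list, and it can be recognized with probability just above $1-u$. With probability about $p(b,\tau)$ it is hidden so well that the data could have come from the first mixture. An honest bound must allow for this second possibility.

The results have four limitations. First, the negative results concern the worst case. The list in Theorem \ref{t:aic} is obtained by random choice and is exponentially long, and we make no claim about AIC over all subsets. Second, when $b\tau>0$ we determine the threshold exactly, but not the limit of $\Gamma_P$ below it. Third, (\ref{boot}) involves a bootstrap tail probability of $e^{-b\sqrt P}$, which is expensive to obtain by plain simulation. Fourth, the results restrict inference that proceeds by bounding the distribution of $T$. They do not restrict confidence intervals built in other ways, such as the interval from the full model.

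\section{Conclusions}

The distribution of a post-model-selection estimator can be bounded from the data, whatever the selection procedure. In the worst case the bound has to reach a tail probability that is exponentially small in $\sqrt P$, with the exponent given by (\ref{bstar}). Although no resampling method estimates the distribution uniformly consistently, a bootstrap with reduced noise attains this threshold, and no other method improves on it.

\appendix

\section{Auxiliary Lemmas}

For measurable $f:\R^P\to[0,1]$ write $H_\varepsilon f(w)=\E f(w+\sqrt\varepsilon Z)$. We use three standard facts.

\emph{Gaussian isoperimetry} (Borell, 1975). If a closed set has standard Gaussian measure at least $\Phi(z)$, its closed $\Delta$-neighborhood has measure at least $\Phi(z+\Delta)$.

\emph{The Neyman--Pearson lemma} for two normal laws gives
\begin{equation}\label{NP}
H_\varepsilon f(w)\ge\Phi(z)\quad\Longrightarrow\quad
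H_\varepsilon f(\tilde w)\ge\Phi\bigl(z-\|w-\tilde w\|/\sqrt\varepsilon\bigr).
\end{equation}
This inequality also underlies randomized smoothing (Cohen, Rosenfeld and Kolter, 2019).

\emph{Normal quadrant probabilities.} If $(\xi,\tilde\xi)$ is standard bivariate normal with correlation $\varrho$, then for all $t$ and $\tilde t$,
\begin{equation}\label{quad}
|\Pp(\xi\le t,\tilde\xi\le\tilde t)-\Phi(t)\Phi(\tilde t)|\le\frac{\arcsin|\varrho|}{2\pi}\le\frac{|\varrho|}4 .
\end{equation}
This holds because the derivative of the probability in $\varrho$ is the joint density at $(t,\tilde t)$.

\begin{lemma}\label{l:holder}
Let $K<\infty$ and $\delta\in(0,1)$. There is a constant $C$ such that, for all large $P$, all $f:\R^P\to[0,1]$ and all $r$ with $|r-1|\le K/\sqrt P$,
\[
\E f(\sqrt r Z)\le C\,(\E f(Z))^{1-\delta}.
\]
\end{lemma}

\textbf{Proof:} Let $\Lambda$ be the density of $N(0,rI)$ with respect to $N(0,I)$, and let $q=1/\delta$. Then
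\[
\log\E\Lambda^q=-\tfrac P2\bigl[q\log r+\log(1-q(1-1/r))\bigr].
\]
The bracket and its first derivative vanish at $r=1$, so this expression is bounded. Apply H\"older's inequality and use $f\le1$. \hfill$\Box$

\medskip
The next lemma is the source of the exact constant.

\begin{lemma}\label{l:iso}
Let $b>0$, $\tau\ge0$ and $0<\Delta<\sqrt{2b(b+\tau)}$. Suppose $\sqrt P\varepsilon\to2b+\tau$ and $\sqrt P(1-v)\to\tau$. There is a $b_0<b$, depending only on $(b,\tau,\Delta)$, such that every sequence $f_P:\R^P\to[0,1]$ with $\liminf\E f_P(Z)\ge1-u$ satisfies
\[
\limsup_{P\to\infty}\Pp\bigl(H_\varepsilon f_P(\sqrt vZ)<e^{-b_0\sqrt P}\bigr)\le\Phi(z_u-\Delta).
\]
\end{lemma}

\textbf{Proof:} Fix a small $\delta>0$ and let $F=\{H_\varepsilon f_P\ge\delta\}$, a closed set. Since $\E H_\varepsilon f_P(\sqrt{1-\varepsilon}Z)=\E f_P(Z)$, for large $P$ we have
\[
\Pp(\sqrt{1-\varepsilon}Z\in F)\ge1-u-2\delta .
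\]

Let $R(\xi)$ be the $\Phi(\xi)$-quantile of $\|Z\|$. As $\|Z\|-\sqrt P$ converges in law to $N(0,1/2)$,
\[
R(\xi)=\sqrt P+\xi/\sqrt2+o(1)
\]
uniformly on bounded sets. The map $\Psi(\xi,g)=R(\xi)g/\|g\|$ carries the standard Gaussian measure on $\R\times\R^P$ to that on $\R^P$. For a constant $K=K(\delta)$ and large $P$, the compact set
\[
F_1=\bigl\{(\xi,g):|\xi|\le K,\ \bigl|\|g\|-\sqrt P\bigr|\le K,\ \sqrt{1-\varepsilon}\,\Psi(\xi,g)\in F\bigr\}
\]
therefore has measure at least $1-u-3\delta$. By isoperimetry, the complement of its $\Delta$-neighborhood has measure at most $\Phi(z_{u+3\delta}-\Delta)$.

Let $(\tilde\xi,\tilde g)$ lie within distance $\Delta$ of $(\xi,g)\in F_1$. Put $d=\tilde\xi-\xi$, $w=\sqrt{1-\varepsilon}\,\Psi(\xi,g)$ and $\tilde w=\sqrt v\,\Psi(\tilde\xi,\tilde g)$. Uniformly over such pairs,
\[
\|\tilde w\|-\|w\|=b+d/\sqrt2+o(1),
\]
and the norms of $w$, $\tilde w$, $g$ and $\tilde g$ are all $\sqrt P+O(1)$. Apply the identity
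\[
\|y-\tilde y\|^2=(\|y\|-\|\tilde y\|)^2+\|y\|\,\|\tilde y\|\,\Bigl\|\frac y{\|y\|}-\frac{\tilde y}{\|\tilde y\|}\Bigr\|^2
\]
to $(w,\tilde w)$ and to $(g,\tilde g)$. The two pairs have the same directions, and $\|g-\tilde g\|^2\le\Delta^2-d^2$. Hence
\[
\|w-\tilde w\|^2\le(b+d/\sqrt2)^2+\Delta^2-d^2+o(1)\le2b^2+\Delta^2+o(1).
\]
Since $w\in F$, (\ref{NP}) gives $H_\varepsilon f_P(\tilde w)\ge\exp\{-(b_1+o(1))\sqrt P\}$, where
\[
b_1=\frac{2b^2+\Delta^2}{2(2b+\tau)}<b .
\]
Choose $b_0\in(b_1,b)$ and let $\delta\downarrow0$. \hfill$\Box$

\medskip
Both negative results rest on the following construction. Let $(\omega,\mu)$ be a random pair with $\mu\in\R^k$. Given the pair, let $W\sim N(\mu,I_k)$ and $V\sim N(\mu,vI_k)$. Write $f_\omega$ for the density of $V$ given $\omega$, and $\bar f$ for its unconditional density. Let $S(\omega,w)$ be a real-valued score, let $M\ge0$, and let $N_0<N$ be positive integers. With $\tilde\omega$ an independent copy of $\omega$, define
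\[
c(\omega,w)=\Pp\bigl(S(\tilde\omega,w)\ge S(\omega,w)-M\mid\omega\bigr),\qquad
h=\Pp\bigl(c(\omega,W)\le(kN)^{-1}\mid\omega,\mu\bigr).
\]
Let $\mathcal E$ be a set of pairs $(\omega,y)$ on which $f_\omega(y)\le(N_0/k)\bar f(y)$. Put
\[
\psi(y)=\Pp((\omega,V)\in\mathcal E\mid V=y),\qquad\bar\psi=\E\psi(V).
\]
For a list $\omega_1,\dots,\omega_N$ and $t\ge0$, put
\[
A_t=\Bigl\{w:\max_{j\le N_0}S(\omega_j,w)>\max_{j>N_0}S(\omega_j,w)+t\Bigr\}.
\]

\begin{lemma}\label{l:list}
Let $\beta_0,h_0\in(0,1)$ and $\delta_*=N_0/(N\beta_0)+\Pp(h<h_0)+2k^{-1/2}$, and assume $\delta_*<1$. There is a list with the following property. Suppose $\phi:\R^k\to[0,1]$ satisfies $\E_\mu\phi(V)\le\alpha$ whenever $\Pp_\mu(W\in A_M)\ge h_0-k^{-1/2}$. Then
\[
\gamma=\inf\{\E_\mu\phi(V):\Pp_\mu(W\in A_0)\le\beta_0\}
\]
satisfies
\begin{equation}\label{two}
\gamma\le1-\bar\psi+\alpha+\delta_*,\qquad
\bar\psi\,\gamma\le\alpha+\delta_*+\E|\psi(V)-\bar\psi| .
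\end{equation}
\end{lemma}

\textbf{Proof:} Draw the list as independent copies of $\omega$. Let $\pi_0$ be the law of $\mu$. Let $\pi_1$ be the average, over $j\le N_0$, of the conditional laws of $\mu$ given $\omega=\omega_j$. We bound the expectations of three functions of the list.

First, let $d_0=\pi_0\{\mu:\Pp_\mu(W\in A_0)>\beta_0\}$. By symmetry a fixed $w$ lies in $A_0$ with probability at most $N_0/N$. Markov's inequality gives $\E d_0\le N_0/(N\beta_0)$.

Second, let $d_1=\pi_1\{\mu:\Pp_\mu(W\in A_M)<h_0-k^{-1/2}\}$. By symmetry, $\E d_1$ may be computed by generating $(\mu,W)$ from $\omega_1$. A union bound over $j>N_0$ shows that the event $\{c(\omega_1,W)\le(kN)^{-1},\,W\notin A_M\}$ has probability at most $1/k$. Its conditional probability given the list and $\mu$ thus exceeds $k^{-1/2}$ with probability at most $k^{-1/2}$. Hence $\E d_1\le\Pp(h<h_0)+k^{-1/2}$.

Third, let
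\[
g(y)=\frac1{N_0}\sum_{j\le N_0}f_{\omega_j}(y)\mathbf 1_{\mathcal E}(\omega_j,y),\qquad
d_2=\int|g-\psi\bar f|.
\]
The variable $g(y)$ has mean $\psi(y)\bar f(y)$. By the condition on $\mathcal E$, its variance is at most $\bar f(y)^2/k$. So $\E d_2\le k^{-1/2}$.

Fix a list with $d_0+d_1+d_2\le\delta_*$. The function $g$ lies below the density of $V$ under $\pi_1$. Therefore
\[
\E[\phi(V)\psi(V)]\le\alpha+d_1+d_2,\qquad\E\phi(V)\ge\gamma-d_0,
\]
where $V$ has density $\bar f$. Now use $\phi\le\phi\psi+1-\psi$ and $\bar\psi\phi\le\phi\psi+|\psi-\bar\psi|$. \hfill$\Box$

\section{Proofs for Section 2}

\textbf{Proof of Proposition \ref{p:boot}:} It suffices to consider an arbitrary sequence of problems and parameters. Let the columns of $O$ be an orthonormal basis of the column space of $X$. Then $X\hat\theta_+=X\theta+\sigma OV$ with $V\sim N(0,vI_P)$. For $A\subseteq\R^n$ put
\[
f_A(w)=\Pp\bigl(X\theta+\sigma Ow+\sigma(I_n-\Pi)Z\in A\bigr).
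\]
Then
\begin{equation}\label{rep}
\Pp_\theta(Y\in A)=\E f_A(Z),\qquad\Pp^*(Y^*\in A)=H_\varepsilon f_A(V).
\end{equation}

Take $A=\{T\ge a'\theta+Q_\theta(u)\}$, which has probability at least $1-u$. If $\hat x<a'\theta+Q_\theta(u)$, then $H_\varepsilon f_A(V)<\lambda$. By Lemma \ref{l:iso}, with $\Delta\uparrow\sqrt{2b(b+\tau)}$, the probability of this event has limit superior at most $p(b,\tau)$.

Next take $A=\{T>a'\theta+Q_\theta(1-\beta)\}$, which has probability at most $\beta$. If $\hat x>a'\theta+Q_\theta(1-\beta)$, then $H_\varepsilon f_A(V)\ge\lambda$. By Markov's inequality and Lemma \ref{l:holder}, this has probability at most
\[
\lambda^{-1}\E f_A(\sqrt{v+\varepsilon}\,Z)\le C\lambda^{-1}\beta^{1-\delta},
\]
which tends to zero for small $\delta$.

Finally, $|a'(\hat\theta_+-\theta)|\le\kappa s/2$ except with probability at most $2\Phi(-\kappa/2)\to0$. This gives (\ref{cover}) and (\ref{tight}). \hfill$\Box$

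\medskip
\textbf{Proof of Theorem \ref{t:main}:} \emph{Step 1: Lower bounds on $\Gamma_P$.} A bound whose probability of non-coverage is at most $\alpha_P$ becomes honest if it is reported with probability $\min\{1,\alpha/\alpha_P\}$ and replaced by $+\infty$ otherwise. If $b>0$, apply this to $\hat q_{b_1}$ with $0<b_1<b$. Proposition \ref{p:boot}, with $b_1\uparrow b$, gives $\liminf\Gamma_P\ge\min\{1,\alpha/p\}$.

If $b=0$, use $T-a'\hat\theta_++\kappa s/2$ instead. Its probability of non-coverage is at most $u+o(1)=p+o(1)$. It succeeds with probability at least $1-\beta-o(1)$. The same conclusion follows.

\emph{Step 2: A spherical code.} We apply Lemma \ref{l:list} with $k=P-2$ and $M=0$. Fix $x\in(0,1)$ and put $\rho=x/(1-x)$. Let $\omega$ be uniform on the unit sphere, $\mu=\sqrt{k\rho}\,\omega$, and $S(\omega,w)=\omega'w$. Write $\iota=-\log c$.

The density $f_\omega(y)$ increases with $\omega'y$ for fixed $y$, so $\bar f(y)\ge c(\omega,y)f_\omega(y)$. We may therefore take $\mathcal E=\{\iota\le\log(N_0/k)\}$.

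The angle between a uniform unit vector and a fixed vector has density proportional to $\sin^{k-2}$. If $t$ is the angle between $\omega$ and $y$, it follows that
\[
\iota(\omega,y)=-k\log\sin t+O(\log k),
\]
uniformly for $t$ in compact subsets of $(0,\pi/2)$. Write $V=\mu+\sqrt vZ$, $\xi_1=\omega'Z$ and $\|Z\|^2-\xi_1^2=k+\sqrt{2k}\,\xi_2$. Then $(\xi_1,\xi_2)$ converges in law to $N(0,I_2)$. For $y=V$, the angle is acute with probability tending to one, and
\[
\frac1{\sin^2t}=1+\frac{(\sqrt{k\rho(1+\eta)}+\xi_1)^2}{k+\sqrt{2k}\,\xi_2}.
\]
A Taylor expansion yields
\begin{align}
\iota(\omega,V)&=\frac k2\log(1+\rho)+\frac{x\sqrt k}2\Bigl(\tau+\frac{2\xi_1}{\sqrt\rho}-\sqrt2\,\xi_2\Bigr)+o_{\Pp}(\sqrt k),\label{clt1}\\
\|V\|^2/v&=k(1+\rho(1+\eta))+\sqrt k\,\bigl(2\sqrt\rho\,\xi_1+\sqrt2\,\xi_2\bigr)+o_{\Pp}(\sqrt k).\label{clt2}
\end{align}
After centering and division by $\sqrt k$, the first variable has limiting variance $\varsigma^2=x-x^2/2$. The limiting correlation $\varrho(x)\ge0$ of the two variables satisfies
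\[
\varrho(x)^2=\frac{x(1-x)}{(2-x)(1+x)}.
\]
Expansion (\ref{clt1}) holds for $\iota(\omega,W)$ with $\tau$ replaced by zero.

Fix $u_1\in(0,u)$ and $b_1>b$, and set
\[
N=\bigl\lceil\exp\{\tfrac k2\log(1+\rho)+\sqrt k\,\varsigma z_{u_1}\}\bigr\rceil,\qquad
N_0=\lceil Ne^{-b_1\sqrt k}\rceil,\qquad\beta_0=\beta/2 .
\]
By rotation invariance $h$ is not random, and $h\to1-u_1$. Choose $h_0\in(1-u,1-u_1)$. Then $\delta_*\to0$, and
\begin{equation}\label{psibar}
\bar\psi\to\Phi\bigl(z_{u_1}-(b_1+x\tau/2)/\varsigma\bigr).
\end{equation}

Given $V=y$, the vector $\omega$ has density proportional to $\exp(\sqrt{k\rho}\,\omega'y/v)$. The cosine of the angle thus has monotone likelihood ratio in $\|y\|$, and $\psi(y)$ is a nonincreasing function of $\|y\|$. Consequently
\[
\E|\psi(V)-\bar\psi|=2\sup_r\bigl|\Pp((\omega,V)\in\mathcal E,\ \|V\|\le r)-\bar\psi\,\Pp(\|V\|\le r)\bigr|.
\]
Distribution functions converge uniformly when the limit is continuous. So (\ref{clt1}), (\ref{clt2}) and (\ref{quad}) give
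\begin{equation}\label{psidev}
\limsup\E|\psi(V)-\bar\psi|\le\varrho(x)/2 .
\end{equation}

\emph{Step 3: The selection procedure.} Take the list from Lemma \ref{l:list}, the design (\ref{design}), and $X^\circ=\sqrt\eta X$. Let $W=(Y_3,\dots,Y_P)'$, and omit $x_2$ if and only if $W\in A_0$. Then $T=Y_1$ on this event, $T=Y_1-Y_2$ off it, and $s=\sqrt2$.

Restrict attention to $\theta=(0,B,\mu')'$, with $B$ fixed. In this family $Y_1\sim N(B,1)$ and $Y_1-Y_2\sim N(0,2)$. The last $k$ coordinates of $\hat\theta_+$ form a sufficient statistic $V\sim N(\mu,vI_k)$. For large $P$ we may choose $B$ so large that
\[
1-h_0+k^{-1/2}+\Phi(-B/2)<u,\qquad s\,z_{1-\beta/2}+\kappa s<B/2 .
\]

Given an honest $\hat q$, let $\phi(V)=\Pp(\hat q<B/2\mid V)$. If $\Pp_\mu(W\in A_0)\ge h_0-k^{-1/2}$, then $G_\theta(B/2)<u$, and honesty implies $\E_\mu\phi(V)\le\alpha$. If $\Pp_\mu(W\in A_0)\le\beta/2$, then $Q_\theta(1-\beta)\le s\,z_{1-\beta/2}$, and the probability of success is at most $\E_\mu\phi(V)$. Thus both inequalities in (\ref{two}) hold with $\Gamma_P$ in place of $\gamma$.

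\emph{Step 4: Optimization.} Insert (\ref{psibar}) and (\ref{psidev}), and let $u_1\uparrow u$ and $b_1\downarrow b$. With
\[
p_x=\Phi\left(z_u-\frac{b+x\tau/2}{\sqrt{x-x^2/2}}\right)
\]
we obtain
\[
\limsup\Gamma_P\le\min\left\{1-p_x+\alpha,\ \frac{\alpha+\varrho(x)/2}{p_x}\right\}.
\]
If $b\tau>0$, the choice $x=2b/(2b+\tau)$ gives $p_x=p$. If $\tau=0$, let $x\uparrow1$. If $b=0$, let $x\downarrow0$. In the last two cases $p_x\to p$ and $\varrho(x)\to0$. This proves (b) and (c). \hfill$\Box$

\section{Proofs for Section 3}

\textbf{Proof of Theorem \ref{t:aic}:} \emph{Step 1: The prior.} Let $m=\lfloor(P-3)/2\rfloor$ and $k=2m$. Arrange $x_4,\dots,x_{k+3}$ in $m$ pairs, and let $W=V=(Y_4,\dots,Y_{k+3})'$. Let $\omega$ pick one member of each pair, independently and uniformly. Given $\omega$, let the picked coordinates of $\mu$ be independent $N(0,\rho)$, and let the others vanish. Let $S(\omega,w)$ be the sum of squares of the picked coordinates of $w$.

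With $\vartheta=\rho/(2(1+\rho))$, the density $f_\omega(w)$ is a constant multiple of $\exp\{-\|w\|^2/2+\vartheta S(\omega,w)\}$. Hence
\[
i:=\log\frac{f_\omega(W)}{\bar f(W)}=\sum_{l=1}^m\xi_l,\qquad
\xi_l=\frac{\vartheta D_l}2-\log\cosh\frac{\vartheta D_l}2,
\]
where $D_l$ is the square of the picked coordinate of $W$ in pair $l$ minus the square of the other. The $\xi_l$ are i.i.d., with mean $I>0$ and standard deviation $\varsigma>0$. Markov's inequality gives
\begin{equation}\label{markov}
c(\omega,W)\le e^{\vartheta M-i}.
\end{equation}

Consider two copies of $\xi_l$ that are conditionally independent given $(\omega,\mu)$, and two that are conditionally independent given $W$. In both cases their correlation tends to zero as $\rho\downarrow0$. Indeed, $|2\xi_l/\vartheta-D_l|\le\vartheta D_l^2/4$ and $\operatorname{Var}D_l\to4$, while
\[
\operatorname{Var}\E(D_l\mid\omega,\mu)=2\rho^2,\qquad\E(D_l\mid W)=D_l\tanh(\vartheta D_l/2).
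\]
Choose $\zeta\in(0,u/4)$ with $(\alpha+2\zeta)/(u-4\zeta)<\alpha/u+\delta$. Then fix $\rho$ so that both correlations are at most $\zeta^3$.

\emph{Step 2: The list.} Put $t_j=mI+\sqrt m\,\varsigma z_{u-j\zeta}$, and choose
\[
N=\lceil e^{t_3}\rceil,\qquad N_0=\lceil e^{t_4}\rceil,\qquad M=(t_2-t_3)/\vartheta,
\]
\[
\beta_0=(N_0/N)^{1/2},\qquad h_0=1-u+\zeta,\qquad\mathcal E=\{f_\omega\le(N_0/k)\bar f\}.
\]
Both $M$ and $\log(1/\beta_0)$ are of exact order $\sqrt P$. By (\ref{markov}),
\[
h\ge\tilde h:=\Pp(i\ge\log(kN)+\vartheta M\mid\omega,\mu).
\]
The central limit theorem gives $\E\tilde h\to1-u+2\zeta$ and $\bar\psi\to u-4\zeta$.

The second moments of $\tilde h$ and $\psi(V)$ are joint probabilities for two conditionally independent copies of $i$. In each case the two copies are sums of i.i.d.\ pairs. By the bivariate central limit theorem and (\ref{quad}), both variances are at most $\zeta^3/4+o(1)$. Chebyshev's inequality now shows that $\delta_*\le\zeta$ for large $P$, and also $\E|\psi(V)-\bar\psi|\le\zeta$. Lemma \ref{l:list} provides a list for which
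\begin{equation}\label{gam}
\gamma\le(\alpha+2\zeta)/(u-4\zeta)<\alpha/u+\delta .
\end{equation}

\emph{Step 3: The candidate models.} Model $j$ contains $x_1$ and the regressors picked by $\omega_j$. It also contains $x_3$ if $j\le N_0$, and $x_2$ if $j>N_0$. AIC maximizes
\[
Y_3^2+S(\omega_j,W)\quad(j\le N_0),\qquad Y_2^2+S(\omega_j,W)\quad(j>N_0).
\]
In the first case $T=Y_1$, and in the second $T=Y_1-Y_2=\hat\theta_1$.

Set $\theta_1=\theta_3=0$ and $\theta_2=B:=\sqrt M/2$, so that $B$ is of exact order $P^{1/4}$. Give the paired regressors the coefficients $\mu$, and a leftover regressor, if any, the coefficient zero. For an honest $\hat q$ let $\phi(W)=\Pp(\hat q<B/2\mid W)$. This does not depend on $\mu$, by sufficiency.

If $W\in A_M$ and $Y_2^2\le M$, then a model with $j\le N_0$ is selected. So $\Pp_\mu(W\in A_M)\ge h_0-k^{-1/2}$ implies
\[
G_\theta(B/2)\le u-\zeta+k^{-1/2}+2\Phi(-B)+\Phi(-B/2)<u
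\]
for large $P$. Honesty then gives $\E_\mu\phi\le\alpha$, and (\ref{gam}) applies. Thus there is a $\mu$ with
\[
\Pp_\mu(W\in A_0)\le\beta_0,\qquad\Pp_\theta(\hat q<B/2)\le\alpha/u+\delta .
\]
If $W\notin A_0$ and $Y_2^2>Y_3^2$, then a model with $j>N_0$ is selected. At this parameter value, therefore,
\[
\Pp_\theta(T\ne\hat\theta_1)\le\beta_0+2\Phi(-B/\sqrt2).
\]
The theorem follows for sufficiently small $c$. \hfill$\Box$

\section{Proofs for Section 4}

\textbf{Proof of Remark \ref{r:finite}:} Since $v+\varepsilon=1$, (\ref{rep}) gives $\E H_\varepsilon f_A(V)=\Pp_\theta(Y\in A)$. The second claim is then Markov's inequality. If $\Pp_\theta(Y\in A)\ge1-u$, the set $\{H_\varepsilon f_A\ge\Phi(z)\}$ has probability at least $\Phi(z)$ under the law of $V$. By isoperimetry, $V$ lies within $\sqrt v(z_{1-\alpha}-z)$ of this set with probability at least $1-\alpha$. Apply (\ref{NP}) and use $v/\varepsilon=1/\eta$. \hfill$\Box$

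\medskip
\textbf{Proof of Remark \ref{r:sigma}:} Let $\nu=n-P$. The vector $Y$ is a function of three independent quantities: $\hat\theta$, the usual estimator $\hat\sigma$, and the uniformly distributed direction of the residual vector. Form $Y^*$ from a fresh direction and from
\[
\hat\theta^*=\hat\theta_++\hat\sigma\sqrt\varepsilon\,(X'X)^{-1/2}Z,\qquad
\hat\sigma^*=\hat\sigma\exp\bigl(\sqrt{\varepsilon/(2\nu)}\,Z_0\bigr),
\]
with $Z_0$ an independent standard normal variable. In (\ref{boot}), replace $s$ by $s\hat\sigma/\sigma$. This replacement is immaterial, since $\hat\sigma/\sigma\to1$ in probability. It also takes care of the bound used for $b=0$.

Let $L=\sqrt{2\nu}\log(\hat\sigma/\sigma)$, which is independent of $V$. By Stirling's formula its density converges to the standard normal density locally uniformly, and hence in total variation. Define $f_A(w,l)$ as in Appendix B, now conditioning also on $L=l$. The bootstrap probability of $A$ is
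\[
U^*=\E^*f_A\bigl(V+(\hat\sigma/\sigma)\sqrt\varepsilon Z,\ L+\sqrt\varepsilon Z_0\bigr).
\]
Put $U=H_\varepsilon f_A(V,L)$, with $H_\varepsilon$ acting in dimension $P+1$. We have $\hat\sigma/\sigma=1+o_{\Pp}(P^{-1/2})$. So, for each $\delta\in(0,1)$, Lemma \ref{l:holder} shows that with probability tending to one
\begin{equation}\label{compare}
U^*\le CU^{1-\delta},\qquad U\le C(U^*)^{1-\delta}.
\end{equation}

Suppose $A$ has probability at least $1-u$. Then $f_A$ has standard Gaussian mean at least $1-u-o(1)$. The law of $(V,L)$ is within $o(1)$ of $N(0,vI_{P+1})$ in total variation. Apply Lemma \ref{l:iso} and (\ref{compare}), with $\delta$ so small that $b_0/(1-\delta)<b$. This gives $\limsup\Pp(U^*<\lambda)\le p(b,\tau)$.

Suppose $A$ has probability at most $\beta$, and fix $K$. On the event $\{|L|\le K,\ |\sqrt\varepsilon Z_0|\le K\}$, the variable $L+\sqrt\varepsilon Z_0$ has a bounded sub-density supported in $[-2K,2K]$. This sub-density is at most a constant $C_K$ times the density of $L$. Lemma \ref{l:holder} therefore gives
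\[
\E[U\mathbf 1(|L|\le K)]\le2\exp\{-K^2/(2\varepsilon)\}+C_KC\beta^{1-\delta}.
\]
Under the condition for (\ref{tight}), with $K$ large and $\delta$ small, the right-hand side is eventually below $e^{-b_2\sqrt P}$ for some $b_2>b$. Markov's inequality and (\ref{compare}), with $\delta$ reduced if necessary, give $\limsup\Pp(U^*\ge\lambda)\le2\Phi(-K)$. Let $K\to\infty$, and conclude as in the proof of Proposition \ref{p:boot}. \hfill$\Box$

\section{References}

\quad\ Andrews, D.~W.~K. \& P. Guggenberger (2009): Hybrid and size-corrected subsampling methods. \emph{Econometrica} 77, 721--762.

Bahadur, R.~R. \& L.~J. Savage (1956): The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics} 27, 1115--1122.

Berger, R.~L. \& D.~D. Boos (1994): P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89, 1012--1016.

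Berk, R., Brown, L., Buja, A., Zhang, K. \& L. Zhao (2013): Valid post-selection inference. \emph{Annals of Statistics} 41, 802--837.

Borell, C. (1975): The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae} 30, 207--216.

Cohen, J., Rosenfeld, E. \& J.~Z. Kolter (2019): Certified adversarial robustness via randomized smoothing. \emph{Proceedings of the 36th International Conference on Machine Learning}, 1310--1320.

Han, T.~S. \& S. Verd\'u (1993): Approximation theory of output statistics. \emph{IEEE Transactions on Information Theory} 39, 752--772.

Hayashi, M. (2006): General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. \emph{IEEE Transactions on Information Theory} 52, 1562--1575.

Kim, B. \& R.~F. Barber (2023): Black-box tests for algorithmic stability. \emph{Information and Inference} 12, 2690--2719.

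Leeb, H. \& B.~M. P\"otscher (2006): Can one estimate the conditional distribution of post-model-selection estimators? \emph{Annals of Statistics} 34, 2554--2591.

Leeb, H. \& B.~M. P\"otscher (2008): Can one estimate the unconditional distribution of post-model-selection estimators? \emph{Econometric Theory} 24, 338--376.

Leeb, H. \& B.~M. P\"otscher (2017): Testing in the presence of nuisance parameters: some comments on tests post-model-selection and random critical values. In \emph{Big and Complex Data Analysis}, Springer, 69--82.

Liu, J., van Handel, R. \& S. Verd\'u (2018): Second-order converses via reverse hypercontractivity. arXiv:1812.10129.

McCloskey, A. (2017): Bonferroni-based size-correction for nonstandard testing problems. \emph{Journal of Econometrics} 200, 17--35.

Polyanskiy, Y., Poor, H.~V. \& S. Verd\'u (2010): Channel coding rate in the finite blocklength regime. \emph{IEEE Transactions on Information Theory} 56, 2307--2359.

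Shannon, C.~E. (1959): Probability of error for optimal codes in a Gaussian channel. \emph{Bell System Technical Journal} 38, 611--656.

Shimodaira, H. (2002): An approximately unbiased test of phylogenetic tree selection. \emph{Systematic Biology} 51, 492--508.

\end{document}
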